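\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\numberwithin{equation}{section}

\title[Wave equations with damping and potential]
{A short proof of the critical exponent and lifespan estimates for wave equations with damping and potential terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorems of Kato and Kubo on the critical exponent and the lifespan for radial semilinear waves with scale invariant damping and potential. Global existence and all the lower bounds of the lifespan come from one weighted estimate, which is a consequence of Hardy's inequality. All the upper bounds come from the inequality $H''\ge\Lambda H^p$ on the unit interval. The proof also removes a restriction on the decay rate of the data and improves the decay of the solution inside the light cone.
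\end{abstract}

\maketitle

\section{Introduction}

We study radial solutions of
\begin{equation}\label{pde}
\begin{cases}
(\partial_t^2+2w(r)\partial_t-\Delta+V(r))U=|U|^p &\text{in }(0,T)\times\mathbb R^3,\\
U(0,x)=\varepsilon f_0(r),\quad \partial_tU(0,x)=\varepsilon f_1(r) &\text{in }\mathbb R^3.
\end{cases}
\end{equation}
Here $r=|x|$, $p>1$ and $0<\varepsilon\le1$. The coefficient $w$ belongs to $C([0,\infty))\cap C^1(0,\infty)$, and for some $\mu\ge0$ and $\delta>0$,
\begin{equation}\label{coef}
V=-w'+w^2,\qquad 2w(r)=\frac{\mu}{r}+\mathcal O(r^{-1-\delta})\quad(r\to\infty).
\end{equation}

Let $p_S(n)$ be the Strauss exponent, that is, the positive zero of
\[
\gamma_S(p,n)=2+(n+1)p-(n-1)p^2 .
\]
For $w=0$, John \cite{J} found that $p_S(3)$ separates blow-up from global existence for small, compactly supported data. Asakura \cite{A} showed that data with $f_0=\mathcal O(r^{-\kappa})$ and $f_1=\mathcal O(r^{-\kappa-1})$ bring in a second threshold, $p_F(\kappa)=1+2/\kappa$.

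A damping coefficient of size $\mu/r$ can shift the dimension in the Strauss exponent by $\mu$. Blow-up results of this kind were obtained with test functions by Ikeda and Sobajima \cite{IS}, by Dai, Kubo and Sobajima \cite{DKS}, and by Lai, Liu, Tu and Wang \cite{LLTW}. For the damping coefficient $\mu/(1+r)$ without potential, Adamson, Metcalfe and Wang \cite{AMW} recently proved global existence for $p>p_S(3+\mu)$. They need no symmetry, but assume $0<\mu\le1/7$ and compactly supported data.

Under the relation \eqref{coef}, Georgiev, Kubo and Wakasa \cite{GKW} determined the critical exponent when $w=1/r$ for large $r$. Kato and Kubo \cite{KK0,KK} then treated every $\mu\ge0$. They showed that small solutions are global if $p>p_S(3+\mu)$, $p\ge p_F(\kappa)$ and $\kappa>\mu/2$, and they found the sharp lifespan for the remaining values of $p$. To our knowledge, theirs is the only proof in this generality. Its existence part rests on five calculus lemmas and four nonlinear estimates in two norms, and it distinguishes many cases according to the exponents and the position of $(t,r)$. Its blow-up part uses John's iteration in some cases and a lemma of Kubo and Ohta \cite{KO} in others.

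Our purpose is to prove all four theorems of \cite{KK} by a simpler argument. There are three simplifications.
\begin{enumerate}
\item We bound the kernel of the Duhamel term by a function that is constant along incoming characteristics. The damping then plays no part in the integration along these lines.
\item We write the weights as integrals and leave them unevaluated. The integration along a characteristic becomes Hardy's inequality, for all exponents and all $(t,r)$ at once.
\item We use the concavity of $1-e^{-x}$ to reduce every blow-up case, critical or not, to the same autonomous differential inequality.
\end{enumerate}

The rest of the framework is borrowed. The integral equation is that of \cite{GKW}, and the pointwise method is that of \cite{J,A}. The free and nonlinear parts are given different weights in \cite{KO,KK}. Hardy-type inequalities were applied to the radial Strauss problem by Lindblad and Sogge \cite{LS}. The reduction of blow-up to an integral inequality in $t-r$, and then to a differential inequality in a logarithmic variable, goes back to Zhou \cite{Z}; see \cite{T} for a recent account and an alternative by slicing. Taking an infimum to obtain that inequality follows \cite{KO,KK}.

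\section{Formulation and results}

We write $\jb s=1+|s|$ and $m=\mu/2$. Constants, including those implied by $\lesssim$ and $\sim$, may depend on $w$, on the exponents and on the data. They do not depend on $\varepsilon$, on the variables, or on the time of existence.

Put $u=rU$, $\varphi=rf_0$ and $\psi=rf_1$. By \eqref{coef}, the equation factors as
\[
(\partial_t-\partial_r+w)(\partial_t+\partial_r+w)u=|u|^p/r^{p-1},\qquad u(t,0)=0.
\]
Integration along the two families of characteristics gives
\begin{equation}\label{ie}
u=\varepsilon u_L+N(u),
\end{equation}
where
\begin{align*}
N(u)(t,r)&=\frac12\iint_{\Delta(t,r)}E(t-\sigma,r,y)\frac{|u(\sigma,y)|^p}{y^{p-1}}\,dy\,d\sigma,\\
u_L(t,r)&=\frac12\int_{|t-r|}^{t+r}E(t,r,y)(\psi+\varphi'+w\varphi)(y)\,dy\\
&\qquad+\mathbf 1_{\{r\ge t\}}E(t,r,r-t)\varphi(r-t),\\
\Delta(t,r)&=\{(\sigma,y):\ \sigma\ge0,\ |t-r|\le\sigma+y\le t+r,\ \sigma-y\le t-r\}.
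\end{align*}
With $W(r)=\int_0^rw(\tau)\,d\tau$ and $z=(\sigma+y-t+r)/2$, the kernel is
\begin{equation}\label{ker}
E(t-\sigma,r,y)=e^{2W(z)-W(r)-W(y)}\sim\frac{\jb z^{2m}}{\jb r^m\jb y^m}.
\end{equation}
The last relation holds because $W(r)-m\log\jb r$ is bounded. Note that $0\le z\le\min\{r,y\}$ on $\Delta(t,r)$.

As in \cite{KK}, the theorems concern \eqref{ie}. A \emph{solution} on $[0,T)$ is a continuous function on $[0,T)\times[0,\infty)$ which satisfies \eqref{ie} and for which $u/r$ is locally bounded up to $r=0$. The lifespan $T(\varepsilon)$ is the supremum of such $T$. We set
\[
\nu=\kappa-m-1,\qquad \eta=(m+1)(p-1)-1,\qquad \gamma_F=2-(p-1)\kappa,
\]
and abbreviate $p_S=p_S(3+\mu)$, $\gamma_S=\gamma_S(p,3+\mu)$ and $p_F=p_F(\kappa)$.

The first theorem gives blow-up up to the shifted Strauss exponent.

\begin{thm}\label{t1}
Let $\varphi\equiv0$, and let $\psi\in C([0,\infty))$ be non-negative and not identically zero. Then there is $C>0$ such that
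\[
T(\varepsilon)\le
\begin{cases}
\exp(C\varepsilon^{-p(p-1)})&(p=p_S),\\
C\varepsilon^{-2p(p-1)/\gamma_S}&(1<p<p_S).
\end{cases}
\]
\end{thm}

For the existence results we take $\kappa>0$, $f_0\in C^1([0,\infty))$ and $f_1\in C([0,\infty))$ with
\begin{equation}\label{data}
|f_0(r)|\lesssim\jb r^{-\kappa},\qquad |f_0'(r)|+|f_1(r)|\lesssim\jb r^{-\kappa-1}.
\end{equation}

\begin{thm}\label{t2}
Assume \eqref{data}, $p>p_S$ and $p\ge p_F$. For all small $\varepsilon$, equation \eqref{ie} has a unique global solution, and
\begin{equation}\label{decay}
|u(t,r)|\lesssim\frac{\varepsilon r}{\jb{t+r}^{\mu/2+1}}\times
\begin{cases}
\jb{t+r}^{-\nu}&(\nu<0),\\
1+\log\bigl(\jb{t+r}/\jb{t-r}\bigr)&(\nu=0),\\
\jb{t-r}^{-\min\{\nu,\eta\}}&(\nu>0).
\end{cases}
\end{equation}
\end{thm}

\begin{thm}\label{t3}
Assume \eqref{data}, and let $p\le p_S$ or $p<p_F$. There is $C>0$ such that, for all small $\varepsilon$,
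\begin{equation}\label{life}
T(\varepsilon)\ge
\left\{
\begin{array}{lll}
\exp(C\varepsilon^{-p(p-1)})&\mathrm{(i)}&p=p_S,\ p\nu>1,\\
C\varepsilon^{-2p(p-1)/\gamma_S}&\mathrm{(ii)}&p<p_S,\ p\nu>1,\\
\exp(C\varepsilon^{-(p-1)})&\mathrm{(iii)}&p=p_S,\ p\nu=1,\\
Cb(\varepsilon)&\mathrm{(iv)}&p<p_S,\ p\nu=1,\\
C\varepsilon^{-(p-1)/\gamma_F}&\mathrm{(v)}&p<p_F,\ p\nu<1.
\end{array}
\right.
\end{equation}
Here $b=b(\varepsilon)>0$ solves $\varepsilon^{p(p-1)}b^{\gamma_S/2}\{\log(1+b)\}^{p-1}=1$.
\end{thm}

Theorem \ref{t1} shows that (i) and (ii) are sharp. The last theorem does the same for the other cases.

\begin{thm}\label{t4}
Let $\varphi$ and $\psi$ be as in Theorem \ref{t1}, and suppose that $\psi(r)\gtrsim\jb r^{-\kappa}$ for $r\ge1$, where $\kappa>0$. Then in cases {\rm(iii)}, {\rm(iv)} and {\rm(v)} the reverse of \eqref{life} holds with another constant $C$.
\end{thm}

These statements contain Theorems 2.1--2.4 of \cite{KK}. There the existence results require $\kappa>\mu/2$, and \eqref{decay} has the larger factor $\jb r^{-\mu/2}$ in place of $\jb{t+r}^{-\mu/2}$.

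Section 3 collects three elementary lemmas. Theorems \ref{t2} and \ref{t3} are proved in Section 4, and Theorems \ref{t1} and \ref{t4} in Section 5.

\section{Preliminaries}

The definitions give $1-p\eta=\gamma_S/2$, so $p\eta-1$ has the sign of $p-p_S$. They also give
\begin{equation}\label{id}
\gamma_F=\nu-\eta+(1-p\nu),\qquad p\gamma_F=(p-1)(1-p\nu)+(1-p\eta).
\end{equation}
For $\lambda\in\mathbb R$ and $T\ge2$ we put
\begin{equation}\label{L}
L_\lambda(T)=\int_1^Ts^{-p\lambda}\,ds\sim
\begin{cases}
1&(p\lambda>1),\\
\log T&(p\lambda=1),\\
T^{1-p\lambda}&(p\lambda<1).
\end{cases}
\end{equation}
In cases (i)--(v), respectively, let $D(T)$ denote
\[
\log T,\quad T^{\gamma_S/2},\quad(\log T)^p,\quad T^{\gamma_S/2}\{\log(1+T)\}^{p-1},\quad T^{p\gamma_F}.
\]
The five expressions in \eqref{life} are obtained by solving $\varepsilon^{p(p-1)}D(T)=\text{const}$ for $T$. In case (iv) the solution is comparable to $b(\varepsilon)$, because $D(T)/T^{\gamma_S/2}$ is increasing. By \eqref{id} and \eqref{L}, for $T\ge2$,
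\begin{equation}\label{D}
D(T)\sim L_\nu(T)^{p-1}L_\eta(T)\gtrsim T^{p\gamma_F}\qquad\text{in cases (i)--(iv)}.
\end{equation}

The first lemma is a case of Hardy's inequality \cite{HLP}. We recall its proof.

\begin{lm}\label{hardy}
For $\lambda\in\mathbb R$ and $T\ge2$,
\[
\int_1^T\Bigl(\int_\beta^T\frac{ds}{s^{1+\lambda}}\Bigr)^pd\beta\le p^pL_\lambda(T).
\]
\end{lm}

\begin{proof}
Let $h(s)=s^{-\lambda}\mathbf 1_{[1,T]}(s)$. The inner integral is $\int_1^\infty h(\theta\beta)\,d\theta/\theta$. By Minkowski's inequality, its $L^p$ norm in $\beta$ is at most $\|h\|_p\int_1^\infty\theta^{-1-1/p}\,d\theta=p\|h\|_p$.
\end{proof}

The second lemma is the usual Picard iteration. Call $\Omega\subset[0,\infty)^2$ \emph{causal} if $\Delta(t,r)\subset\Omega$ whenever $(t,r)\in\Omega$. A \emph{supersolution} on $\Omega$ is a continuous function $\Phi\ge0$ on $[0,\infty)^2$, with $\Phi/r$ locally bounded, such that
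\[
\varepsilon|u_L|+N(\Phi)\le\Phi\qquad\text{on }\Omega.
\]

\begin{lm}\label{picard}
Assume \eqref{data}, and let $0<T\le\infty$. Suppose that $[0,T)\times[0,\infty)$ is covered by finitely many causal sets, each carrying a supersolution. Then \eqref{ie} has a unique solution on $[0,T)$, and on each set $|u|$ is bounded by the corresponding supersolution.
\end{lm}

\begin{proof}
The function $u_L$ is continuous, since $\varphi(0)=0$. Let $u_0=0$ and $u_{n+1}=\varepsilon u_L+N(u_n)$. By induction, $u_n$ is continuous and $|u_n|\le\Phi$ on each of the sets. Hence $u_n/r$ is bounded, uniformly in $n$, on $Q=\{t\le T',\ t+r\le R\}$ whenever $T'<\min\{T,R\}$. By the mean value theorem, $d_n(t)=\max_{r\le R-t}|u_{n+1}-u_n|(t,r)$ satisfies
\[
d_n(t)\le C_Q\int_0^td_{n-1}(\sigma)\,d\sigma\qquad(0\le t\le T').
\]
So $d_n\le(C_QT')^n\max d_0/n!$, and $u_n$ converges locally uniformly to a solution. The same inequality for the difference of two solutions gives uniqueness.
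\end{proof}

The third lemma is a variant of \cite[Lemma 2.3]{KO}.

\begin{lm}\label{ode}
Let $0<a\le S/2$ and $A_0,k>0$. If a non-negative function $A\in C([a,S])$ satisfies
\[
A(s)\ge A_0+k\int_a^s\Bigl(1-\frac\beta s\Bigr)A(\beta)^p\,\frac{d\beta}\beta\qquad(a\le s\le S),
\]
then $kA_0^{p-1}\log(S/a)\le C$, where $C$ depends only on $p$.
\end{lm}

\begin{proof}
Put $\ell=\log(S/a)$, $\Lambda=kA_0^{p-1}\ell/2$ and $B(x)=A(ae^{\ell x})/A_0$. By concavity, $1-e^{-\ell x}\ge(1-e^{-\ell})x\ge x/2$ on $[0,1]$. Therefore
\[
B(x)\ge H(x):=1+\Lambda\int_0^x(x-\xi)B(\xi)^p\,d\xi\qquad(0\le x\le1).
\]
Thus $H''\ge\Lambda H^p$, $H(0)=1$ and $H'(0)=0$. Multiplying by $H'\ge0$ and integrating, we get $(H')^2\ge\frac{2\Lambda}{p+1}(H^{p+1}-1)$. It follows that
\[
\sqrt{\frac{2\Lambda}{p+1}}\le\int_0^1\frac{H'\,dx}{\sqrt{H^{p+1}-1}}\le\int_1^\infty\frac{dh}{\sqrt{h^{p+1}-1}}<\infty.\qedhere
\]
\end{proof}

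\section{Global existence and lower bounds of the lifespan}

Throughout this section we assume \eqref{data}. For $\lambda\in\mathbb R$ define
\begin{equation}\label{Phi}
\Phi_\lambda(t,r)=\frac r{\jb{t+r}^{m+1}}\int_{\jb{t-r}}^{2\jb{t+r}}\frac{ds}{s^{1+\lambda}}.
\end{equation}
These weights decrease as $\lambda$ increases.

\subsection{Proof of Theorem \ref{t2}}

We begin with the linear estimates.

\begin{lm}\label{lin}
For $(\sigma,y)\in\Delta(t,r)$ and $\lambda\in\mathbb R$,
\begin{gather}
E(t-\sigma,r,y)\lesssim\frac{\jb{\sigma+y}^m}{\jb{t+r}^m},\label{E}\\
\frac1{\jb{t+r}^m}\int_{|t-r|}^{t+r}\frac{d\alpha}{\jb\alpha^{1+\lambda}}\lesssim\Phi_\lambda(t,r).\label{avg}
\end{gather}
Moreover, $|u_L|\le C_0\Phi_\nu$ for some $C_0>0$.
\end{lm}

\begin{proof}
Since $z\le y$, \eqref{ker} gives $E\lesssim(\jb z/\jb r)^m$. With $\alpha=\sigma+y\ge z$ we have $t+r=\alpha+2(r-z)$, so
\[
\frac{\jb{t+r}}{\jb\alpha}\le1+\frac{2(r-z)}{\jb z}\le\frac{2\jb r}{\jb z}.
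\]
This proves \eqref{E}.

Put $s_\pm=\jb{t\pm r}$. Since $s_+-s_-\le2r$, \eqref{avg} follows from
\[
\int_{s_-}^{s_+}\frac{ds}{s^{1+\lambda}}\lesssim\frac{s_+-s_-}{s_+}\int_{s_-}^{2s_+}\frac{ds}{s^{1+\lambda}}.
\]
This inequality is clear if $s_-\le s_+/2$. Otherwise both sides are comparable to $(s_+-s_-)s_+^{-1-\lambda}$.

Finally, $rw(r)$ is bounded, so $|\psi+\varphi'+w\varphi|(y)\lesssim\jb y^{-\kappa}=\jb y^{-m-1-\nu}$. By \eqref{E} and \eqref{avg}, the integral in $u_L$ is $\mathcal O(\Phi_\nu)$. For $r\ge t$, \eqref{E} bounds the other term by a multiple of
\[
\frac{s_--1}{s_-}\cdot\frac{s_-^{-\nu}}{s_+^m}
\le\frac{s_+-1}{s_+}\cdot\frac{s_-^{-\nu}}{s_+^m}
\lesssim\frac r{s_+^{m+1}}\int_{s_-}^{2s_-}\frac{ds}{s^{1+\nu}}\le\Phi_\nu.\qedhere
\]
\end{proof}

The next lemma is our main estimate.

\begin{lm}\label{main}
For all $\lambda,\rho\in\mathbb R$ and $t,r\ge0$,
\[
N(\Phi_\lambda)(t,r)\lesssim\Phi_\rho(t,r)\sup_{1\le s\le\jb{t+r}}s^{\rho-\eta}L_\lambda(2s).
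\]
\end{lm}

\begin{proof}
We first integrate along the line $\sigma+y=\alpha$. Using $y\le\jb\alpha$, the substitution $\beta=\jb{\alpha-2y}$ on each half of $[0,\alpha]$, and Lemma \ref{hardy}, we obtain
\begin{align*}
\jb\alpha^m\int_0^\alpha\frac{\Phi_\lambda(\alpha-y,y)^p}{y^{p-1}}\,dy
&=\jb\alpha^{m-p(m+1)}\int_0^\alpha y\Bigl(\int_{\jb{\alpha-2y}}^{2\jb\alpha}\frac{ds}{s^{1+\lambda}}\Bigr)^pdy\\
&\le\jb\alpha^{-1-\eta}\int_1^{\jb\alpha}\Bigl(\int_\beta^{2\jb\alpha}\frac{ds}{s^{1+\lambda}}\Bigr)^pd\beta\\
&\le p^p\jb\alpha^{-1-\eta}L_\lambda(2\jb\alpha).
\end{align*}
By \eqref{E}, therefore,
\[
N(\Phi_\lambda)(t,r)\lesssim\frac1{\jb{t+r}^m}\int_{|t-r|}^{t+r}\jb\alpha^{\rho-\eta}L_\lambda(2\jb\alpha)\,\frac{d\alpha}{\jb\alpha^{1+\rho}},
\]
and \eqref{avg} gives the claim.
\end{proof}

Suppose that $\lambda\le\nu$ and that $N(\Phi_\lambda)\le K\Phi_\lambda$ on a set $\Omega$. Since $|u_L|\le C_0\Phi_\lambda$,
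\begin{equation}\label{super}
2C_0\varepsilon\Phi_\lambda\ \text{ is a supersolution on $\Omega$ if }\ 2K(2C_0\varepsilon)^{p-1}\le1.
\end{equation}

\medskip\noindent
{\bf End of the proof of Theorem \ref{t2}.}
Here $p\eta>1$ and $\gamma_F\le0$. Take $\lambda=\rho=\min\{\nu,\eta\}$. By \eqref{id} and \eqref{L}, for $s\ge1$,
\[
s^{\lambda-\eta}L_\lambda(2s)\lesssim
\begin{cases}
s^{\lambda-\eta}&(p\nu>1),\\
s^{1/p-\eta}\log(2s)&(p\nu=1),\\
s^{\gamma_F}&(p\nu<1).
\end{cases}
\]
Each of these is bounded, so $N(\Phi_\lambda)\lesssim\Phi_\lambda$ on $[0,\infty)^2$ by Lemma \ref{main}. For small $\varepsilon$, \eqref{super} and Lemma \ref{picard} give a unique global solution, with $|u|\le2C_0\varepsilon\Phi_\lambda$. Evaluating the integral in \eqref{Phi} yields \eqref{decay}. \qed

\subsection{Proof of Theorem \ref{t3}}

It suffices to construct a solution on $[0,T)$ when $T\ge2$ and
\begin{equation}\label{small}
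\varepsilon^{p(p-1)}D(T)\le c,
\end{equation}
where $c>0$ is a small constant. In all five cases this makes $\varepsilon^{p-1}T^{\gamma_F}$ small, by \eqref{D} and the definition of $D$. We cover the strip by the causal sets
\[
\Omega_1=\{t\le T,\ r-t\ge T\},\qquad\Omega_2=\{t+r\le3T\}.
\]

On $\Omega_1$ we have $\jb{t\pm r}\sim r\ge T$, and so $\Phi_\nu\sim r^{1-\kappa}$. Also, $\Delta(t,r)$ is a triangle of area $t^2$ on which $y\sim r$ and $E\lesssim1$. Hence
\[
N(\Phi_\nu)\lesssim T^2r^{1-p\kappa}\lesssim T^{\gamma_F}\Phi_\nu,
\]
and \eqref{super} provides a supersolution on $\Omega_1$.

We turn to $\Omega_2$. In case (v), $s^{\nu-\eta}L_\nu(2s)\sim s^{\gamma_F}$ with $\gamma_F>0$. Lemma \ref{main} gives $N(\Phi_\nu)\lesssim T^{\gamma_F}\Phi_\nu$, and \eqref{super} applies again.

In cases (i)--(iv), let $\Phi=C_0\varepsilon\Phi_\nu+M\Phi_\eta$ with $M>0$. We use Lemma \ref{main} with $\rho=\eta$ and $\lambda=\nu,\eta$. Since $L_\lambda(8T)\sim L_\lambda(T)$, it gives
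\[
N(\Phi)\le C_1\bigl(\varepsilon^pL_\nu(T)+M^pL_\eta(T)\bigr)\Phi_\eta\qquad\text{on }\Omega_2,
\]
with $C_1$ independent of $M$. Choose $M=2C_1\varepsilon^pL_\nu(T)$. By \eqref{D} and \eqref{small}, $2C_1M^{p-1}L_\eta(T)\le1$ if $c$ is small. Then $N(\Phi)\le M\Phi_\eta$, so $\Phi$ is a supersolution on $\Omega_2$. Lemma \ref{picard} now gives the solution. \qed

\section{Upper bounds of the lifespan}

We prove Theorems \ref{t1} and \ref{t4} together. Fix $R\ge1$ such that $\psi\not\equiv0$ on $[0,2R]$; for Theorem \ref{t4} take $R=1$. Let
\begin{equation}\label{S}
16R^2\le S<T(\varepsilon)/2,
\end{equation}
and let $u$ be a solution defined beyond time $2S$. By \eqref{ie}, $u\ge0$. For $R\le s\le S$ define the continuous functions
\begin{gather*}
F(s)=\min_{s\le r\le S}r^mu(r+s-R,r),\qquad g(s)=\int_{2(s-R)}^{3s-R}\jb y^m\psi(y)\,dy,\\
A(s)=\int_R^s\Bigl(1-\frac\beta s\Bigr)F(\beta)^p\,d\beta.
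\end{gather*}

\begin{lm}\label{low}
We have $F(s)\gtrsim\varepsilon g(s)+s^{-\eta}A(s)$ for $R\le s\le S$, with a constant independent of $S$.
\end{lm}

\begin{proof}
Let $s\le r\le S$ and $t=r+s-R$, so that $t-r=s-R$ and $t+r\ge3s-R$. If $\sigma=0$ and $2(s-R)\le y\le3s-R$, then $z\ge y/4$. Hence $r^mu_L(t,r)\gtrsim g(s)$ by \eqref{ker}.

In $N(u)$ we keep only the points $(\sigma,y)=(y+\beta-R,y)$ with
\[
R\le\beta\le s,\qquad\frac{3s+\beta}4\le y\le s.
\]
They lie in $\Delta(t,r)$ and satisfy $z=(2y+\beta-s)/2\ge s/4$, so $r^mE\gtrsim s^m$ there. Since $\beta\le y\le s$, we also have $u(\sigma,y)\ge s^{-m}F(\beta)$. Therefore
\[
r^mN(u)(t,r)\gtrsim s^{m-pm-(p-1)}\int_R^s(s-\beta)F(\beta)^p\,d\beta=s^{-\eta}A(s).
\]
Insert both bounds in \eqref{ie} and take the minimum over $r$.
\end{proof}

\noindent
{\bf End of the proof of Theorems \ref{t1} and \ref{t4}.}
Let $4R\le a\le S/2$ and put $G(a)=\int_R^{a/2}g(\beta)^p\,d\beta$. Since $g$ is continuous and $g(R)>0$, we have $G(a)\gtrsim1$. For $a\le s\le S$, we apply Lemma \ref{low} on $[R,a/2]$ and on $[a,s]$ in the definition of $A$, and find
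\[
A(s)\gtrsim\varepsilon^pG(a)+\int_a^s\Bigl(1-\frac\beta s\Bigr)\beta^{1-p\eta}A(\beta)^p\,\frac{d\beta}\beta.
\]
We use Lemma \ref{ode} with $a=S/2$ and, when $p\eta=1$, also with $a=\sqrt S$. This gives
\begin{align}
\varepsilon^{p(p-1)}G(S/2)^{p-1}S^{1-p\eta}&\lesssim1\qquad(p>1),\label{u1}\\
\varepsilon^{p(p-1)}G(\sqrt S)^{p-1}\log S&\lesssim1\qquad(p=p_S),\label{u2}
\end{align}
for every $S$ in the range \eqref{S}. If that range is empty, then $T(\varepsilon)\le32R^2$, and the asserted bounds hold because $\varepsilon\le1$. Otherwise Theorem \ref{t1} follows from $G\gtrsim1$ and $1-p\eta=\gamma_S/2$ on letting $S\uparrow T(\varepsilon)/2$.

Under the hypothesis of Theorem \ref{t4},
\[
g(s)\gtrsim\int_{2s-1}^{3s-1}\jb y^{-1-\nu}\,dy\sim s^{-\nu},
\]
so $G(a)\gtrsim L_\nu(a/2)$. We insert this in \eqref{u2} in case (iii), and in \eqref{u1} in cases (iv) and (v). By \eqref{id} and \eqref{L}, the result in each case is $\varepsilon^{p(p-1)}D(S)\lesssim1$. Letting $S\uparrow T(\varepsilon)/2$ proves Theorem \ref{t4}. \qed

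\end{document}
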